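\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The Critical Bandwidth for Reconstruction\\ from Space--Time Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\La\subset\R^d$ be a uniformly discrete set. For a class of kernels that includes every convolution semigroup with a continuous symbol, we find the bandwidth below which signals $f$ can be stably recovered from the samples $(f\ast\varphi_u)(\lambda)$, $\lambda\in\La$, $u\in I$, and above which they cannot. For the heat kernel it is determined by the zero sets of bounded solutions of the Helmholtz equation. On the line we also obtain a criterion at the critical bandwidth itself, in terms of the distance from an explicit function to $H^\infty$.
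\end{abstract}

\section{Introduction}

In {\it classical sampling} a signal is measured once at each point of a discrete set $\La$, so the density of $\La$ has to grow with the bandwidth. In {\it dynamical sampling} the signal evolves, and each sensor records it over a period of time (see the survey \cite{survey}). Far fewer sensors may then be enough, and their arrangement becomes decisive. The model case is the heat flow. More generally, the state at time $u$ is the convolution $f\ast\varphi_u$ of the signal with a given kernel.

By the spectrum of a function we mean the support of its Fourier transform
$$
\hat f(t)=\int_{\R^d}e^{-it\cdot x}f(x)\,dx,
$$
understood as a distribution. For a compact set $S\subset\R^d$, the Paley--Wiener space $PW_S$ and the Bernstein space $B_S$ consist of the continuous functions with spectrum in $S$ that belong to $L^2(\R^d)$ and $L^\infty(\R^d)$, respectively. We write $S_\sigma:=\{t:|t|\le\sigma\}$ and $PW_\sigma:=PW_{S_\sigma}$.

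The set $\La\subset\R^d$ is always non-empty and uniformly discrete (u.d.): the distances between its points are bounded away from zero. The parameter $u$ runs over a non-empty open set $I\subset\R^\ell$, usually an interval. A kernel $\{\varphi_u,u\in I\}$ is given by its Fourier transform $\Phi_u(t)$, a continuous function on $I\times\R^d$. For $f\in PW_\sigma$, the function $f\ast\varphi_u$ is the inverse Fourier transform of $\Phi_u\hat f$.

Aldroubi, Gr\"ochenig, Huang, Jaming, Krishtal and Romero \cite[Problem~1]{flow} asked, for a convolution semigroup on the line and a fixed $\sigma>0$, which sets $\La$ satisfy
\begin{equation}\label{ss}
A\|f\|_2^2\le\int_I\sum_{\lambda\in\La}|(f\ast\varphi_u)(\lambda)|^2\,du\le B\|f\|_2^2,\quad \forall f\in PW_\sigma,
\end{equation}
with some $A,B>0$. Lu and Vetterli \cite{lv} had observed that, for the heat flow, sparse arithmetic progressions fail while some other sparse periodic sets succeed. In \cite{flow} the gaps of $\La$ are estimated in terms of $B/A$.

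Let $W(\La)$ be the family of all weak limits of translates of $\La$ (see Section~3). The closest result to ours is due to Ulanovskii and Zlotnikov \cite[Theorem~1]{uz}. They introduce a class $\mathcal C$ of kernels on the line, which are real, even, $O(x^{-4})$, Lipschitz in $u$, and satisfy a non-vanishing and a completeness condition. For these kernels they prove that (\ref{ss}) holds {\it for all $\sigma$} if and only if no element of $W(\La)$ is empty or contained in an arithmetic progression. Zlotnikov \cite{z} proved a planar analogue, again for all $\sigma$ at once, for the two-parameter family $\exp(-u_1x_1^2-u_2x_2^2)$. These theorems do not give a criterion for a fixed $\sigma$, and they do not cover the heat kernel in any dimension $d\ge2$. We address both questions.

We say that a kernel belongs to the class $\mathcal A$ if for every $\sigma>0$ it has the following two properties:

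\medskip
($\beta$) $\displaystyle\int_I\max_{t\in S_\sigma}|\Phi_u(t)|^2\,du<\infty$;

\smallskip
($\gamma$) The closed linear span $V_\sigma$ of $\{\Phi_u,u\in I\}$ in $C(S_\sigma)$ contains the constants and is closed under multiplication.

\medskip\noindent
No symmetry, decay or smoothness is assumed. The {\it level sets} of the kernel are the classes of the equivalence relation
$$
t\sim t'\iff \Phi_u(t)=\Phi_u(t')\ \text{ for all } u\in I.
$$
A {\it $\sigma$-level set} is a non-empty intersection of a level set with $S_\sigma$. We call a kernel in $\mathcal A$ {\it spherical} if its level sets are the spheres $\{|t|=k\}$, $k\ge0$.

\begin{proposition}\label{p1}
Let $I$ be bounded.

{\rm(i)} If $\psi_1,\dots,\psi_\ell:\R^d\to\Cc$ are continuous, then the kernel with $\Phi_u=\exp(-u_1\psi_1-\dots-u_\ell\psi_\ell)$ belongs to $\mathcal A$. Its level sets are those of the map $(\psi_1,\dots,\psi_\ell)$.

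{\rm(ii)} The kernel $\varphi_u(x)=\exp(-u|x|^\alpha)$, where $x\in\R^d$, $\alpha>0$, $I=(a,b)$ and $a>0$, is spherical.

{\rm(iii)} Every kernel of the class $\mathcal C$ of {\rm\cite{uz}} is spherical.
\end{proposition}

By (i), the kernels with $\Phi_u(t)=e^{-u|t|^\alpha}$, $\alpha>0$, are spherical. The case $\alpha=2$ is the heat kernel. For $\alpha<2$ (fractional diffusion, the Poisson kernel) they lie outside $\mathcal C$ even when $d=1$, because they decay too slowly.

For $\sigma\ge0$ we introduce the condition

\medskip
($\alpha_\sigma$) If $E$ is a $\sigma$-level set and $g\in B_E$ vanishes on some $\Gamma\in W(\La)$, then $g=0$.

\medskip\noindent
It becomes stronger as $\sigma$ grows. Define the {\it critical bandwidth} by
$$
\sigma^\ast:=\inf\{\sigma\ge0:\ (\alpha_\sigma)\text{ fails}\}\in[0,\infty].
$$
Note that $\sigma^\ast=0$ if $\emptyset\in W(\La)$, that is, if $\La$ is not relatively dense. Here is our first main result.

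\begin{theorem}\label{t1}
Let $\La\subset\R^d$ be a u.d. set and $\{\varphi_u,u\in I\}\in\mathcal A$. Then {\rm(\ref{ss})} holds for $0<\sigma<\sigma^\ast$ and fails for $\sigma>\sigma^\ast$. In particular, it holds for all $\sigma$ if and only if $(\alpha_\sigma)$ does. Whenever {\rm(\ref{ss})} holds, there are $u_1,\dots,u_N\in I$ and $K>0$ such that
\begin{equation}\label{fin}
\|f\|_2^2\le K\sum_{j=1}^N\sum_{\lambda\in\La}|(f\ast\varphi_{u_j})(\lambda)|^2,\quad\forall f\in PW_\sigma.
\end{equation}
\end{theorem}

\begin{corollary}\label{c1}
For every spherical kernel, $\sigma^\ast$ is the infimum of those $k\ge0$ for which the equation $\Delta g+k^2g=0$ has a non-trivial bounded solution on $\R^d$ vanishing on some element of $W(\La)$.
\end{corollary}

For $d=1$ and $k>0$, the non-empty zero sets of such solutions are the progressions $b+(\pi/k)\Z$. Thus the case $d=1$, $\sigma^\ast=\infty$ contains the theorem of \cite{uz}. In higher dimensions the criterion can be checked, for example, for periodic sets.

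\begin{corollary}\label{c2}
Let the kernel be spherical, and let $\La$ be a union of $m$ translates of a full-rank lattice $L\subset\R^d$.

{\rm(i)} If $m\le d$, then $\sigma^\ast<\infty$.

{\rm(ii)} If $d\ge2$ and $L=\Z^d$, then $\sigma^\ast<\infty$ for every $m$.

{\rm(iii)} If $m=d+1$, then $\sigma^\ast=\infty$ for almost every $L$ and almost every choice of the translates.
\end{corollary}

So in every dimension there are sets of arbitrarily small density from which the heat flow can be stably recovered at every bandwidth.

At $\sigma=\sigma^\ast$ inequality (\ref{ss}) may hold or fail. Our second main result decides this on the line. Let $H^\infty$ be the space of boundary values of bounded analytic functions in the upper half-plane. For $\La\subset\R$ put
\begin{equation}\label{theta}
w_\lambda(x):=\frac{e^{-|x-\lambda|}}{\sum_{\lambda'\in\La}e^{-|x-\lambda'|}},\qquad
\theta_\sigma(x):=\sum_{\lambda\in\La}w_\lambda(x)e^{-2i\sigma\lambda}.
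\end{equation}

\begin{theorem}\label{t2}
Let $\La\subset\R$ be a u.d. set, let the kernel be spherical, and fix $\sigma>0$. Then {\rm(\ref{ss})} holds if and only if both of the following conditions are satisfied:

{\rm(a)} No element of $W(\La)$ is empty or contained in an arithmetic progression with difference strictly greater than $\pi/\sigma$;

{\rm(b)} $\displaystyle\inf_{h\in H^\infty}\|\theta_\sigma-h\|_{L^\infty(\R)}<1$.
\end{theorem}

For u.d. sets, this solves the problem of \cite{flow} for the heat, fractional diffusion and Poisson kernels, and also for the whole class $\mathcal C$. Theorem~\ref{t4} below extends it to all kernels in $\mathcal A$ with finite $\sigma$-level sets. As an illustration, all the sets
\begin{equation}\label{ex}
\La_s:=\{\dots,-2,-1\}\cup\{s,s+1,s+2,\dots\},\quad s\ge0,
\end{equation}
have $\sigma^\ast=\pi$, and (\ref{ss}) holds with $\sigma=\pi$ exactly when $s\notin\frac12+\Z$ (Section~5.3).

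Two cases at $\sigma=\sigma^\ast$ are left without an explicit criterion: the case $d\ge2$, and the case where $d=1$ and $\pm\sigma$ lie in one infinite $\sigma$-level set. There we only have the reduction to classical sampling given by Theorem~\ref{t3}. The second case includes the kernel $\Phi_u\equiv1$, that is, the description of Fourier frames \cite{os}.

We rely on several known ideas. The method of weak limits is Beurling's \cite{beur}, and it was brought to this problem in \cite{uz}. That zero sets of eigenfunctions obstruct recovery is known from \cite{lv} and from the theory of spherical means \cite{abk,aq}. Corollary~\ref{c1} says that, after passing to weak limits and away from the critical bandwidth, there is no other obstruction to stability. Further sources are indicated where they are used.

\section{Space--Time Sampling and Thin Spectra}

In this section we remove the time variable from the problem. We write
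$$
\|f\|_\La^2:=\sum_{\lambda\in\La}|f(\lambda)|^2,\qquad E^\eps:=E+S_\eps,
$$
and the letter $C$ stands for positive constants that may change from line to line. As usual, $\La$ is a {\it sampling set} for $PW_S$ if $\|f\|_2\le C\|f\|_\La$ for all $f\in PW_S$. Since $\La$ is u.d., we have Bessel's inequality (see e.g. \cite{ou})
\begin{equation}\label{bes}
\|f\|_\La\le C_0\|f\|_2,\quad f\in PW_\sigma,\qquad C_0=C_0(\La,\sigma).
\end{equation}
Together with ($\beta$), it shows that the right inequality in (\ref{ss}) always holds.

\begin{theorem}\label{t3}
Let $\La\subset\R^d$ be a u.d. set, $\{\varphi_u,u\in I\}\in\mathcal A$ and $\sigma>0$. Then the following statements are equivalent:

{\rm(a)} Inequality {\rm(\ref{ss})} holds;

{\rm(b)} Inequality {\rm(\ref{fin})} holds for some $u_1,\dots,u_N\in I$ and $K>0$;

{\rm(c)} For every $\sigma$-level set $E$ there is $\eps>0$ such that $\La$ is a sampling set for $PW_{S_\sigma\cap E^\eps}$.
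\end{theorem}

For a one-parameter semigroup this is essentially known. The equivalence of (a) and (c) is then a form of the Hautus test for a bounded generator, see \cite{rw}; compare the wave packet condition of \cite{rttt}, and see \cite{hs} for recent developments. The discretization of time for powers of a normal operator is in \cite{ahp}. The proof of (c)$\Rightarrow$(b) below follows the classical construction of joint approximate eigenvalues of commuting operators (cf. \cite{bunce}). For a single operator, a similar argument appears in \cite[Appendix~C]{wu}.

\subsection{Proof of Theorem \ref{t3}}

For $a\in C(S_\sigma)$, let $\|a\|$ be the uniform norm, and let $T_a$ be the operator on $PW_\sigma$ that multiplies $\hat f$ by $a$. By (\ref{bes}),
\begin{equation}\label{mult}
\|T_af\|_\La\le C_0\|a\|\,\|f\|_2.
\end{equation}
Observe also that the map $u\mapsto\Phi_u\in C(S_\sigma)$ is continuous.

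\medskip
1. (b)$\Rightarrow$(a). Choose $\eta>0$ with $4KNC_0^2\eta^2\le1$, and balls $I_j\subset I$ centered at $u_j$ on which $\|\Phi_u-\Phi_{u_j}\|\le\eta$. By (\ref{mult}),
$$
\|f\ast\varphi_{u_j}\|_\La^2\le\frac2{|I_j|}\int_{I_j}\|f\ast\varphi_u\|_\La^2\,du+2C_0^2\eta^2\|f\|_2^2.
$$
Insert this into (\ref{fin}). The last terms contribute at most $\|f\|_2^2/2$, and (a) follows.

\medskip
2. (a)$\Rightarrow$(c). Let $c(u)$ be the value of $\Phi_u$ on $E$, and let $\omega_\eps(u)$ be the maximum of $|\Phi_u-c(u)|$ on $S_\sigma\cap E^\eps$. For $f\in PW_{S_\sigma\cap E^\eps}$ we have $\|f\ast\varphi_u-c(u)f\|_2\le\omega_\eps(u)\|f\|_2$. Hence (\ref{ss}) and (\ref{bes}) give
$$
A\|f\|_2^2\le2\|f\|_\La^2\int_I|c(u)|^2du+2C_0^2\|f\|_2^2\int_I\omega_\eps^2(u)\,du.
$$
By ($\beta$), the first integral is finite. By ($\beta$) and dominated convergence, the second one tends to zero as $\eps\to0$. This proves (c).

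\medskip
3. In the remaining steps we assume that (b) fails and show that (c) fails. Take a dense sequence $u_j$ in $I$ and put $a_j:=\Phi_{u_j}$. The linear span of the $a_j$ is dense in $V_\sigma$.

Let $X$ be the Banach space of bounded sequences $(f_n)$ in $PW_\sigma$, taken modulo the sequences tending to zero. Its norm is $\limsup\|f_n\|_2$. The operators $T_a$ act on $X$ termwise and commute. Set
$$
X_0:=\{(f_n)\in X:\ \|T_af_n\|_\La\to0\ \text{ for every }a\in V_\sigma\}.
$$
By (\ref{mult}), this is a well-defined closed subspace, and it suffices to test its defining condition on the functions $a_j$. By ($\gamma$), it is invariant under every $T_a$, $a\in V_\sigma$. Since (b) fails, there are $f_n\in PW_\sigma$ with $\|f_n\|_2=1$ and $\sum_{j\le n}\|T_{a_j}f_n\|_\La^2<1/n$. Therefore $X_0\ne\{0\}$.

\medskip
4. We construct by induction numbers $z_1,z_2,\ldots\in\Cc$ such that each of the spaces
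$$
X_k:=\{\mathbf f\in X_0:\ T_{a_j}\mathbf f=z_j\mathbf f,\ 1\le j\le k\}
$$
is non-trivial. Suppose $X_{k-1}\ne\{0\}$. This space is closed and invariant under $T_{a_k}$. Let $z_k$ be a boundary point of the spectrum of the operator $T_{a_k}|_{X_{k-1}}$. Such a point is an approximate eigenvalue. So for every $m\ge1$ there is $\mathbf f\in X_{k-1}$ of norm one with $\|(T_{a_k}-z_k)\mathbf f\|<1/m$. A suitable term $g_m$ of the sequence $\mathbf f$, with a large index, satisfies $1/2\le\|g_m\|_2\le2$ and
$$
\|(T_{a_j}-z_j)g_m\|_2<1/m\quad(j\le k),\qquad\|T_{a_j}g_m\|_\La<1/m\quad(j\le m).
$$
Then $(g_m)$ is a non-zero element of $X_k$.

\medskip
5. Put $E_k:=\{t\in S_\sigma:a_j(t)=z_j,\ j\le k\}$. If a compact set $F\subset S_\sigma$ does not meet $E_k$, then $\sum_{j\le k}|a_j-z_j|^2$ is bounded away from zero on $F$. Hence
\begin{equation}\label{conc}
\int_F|\hat f_n|^2\to0\quad\text{for every }(f_n)\in X_k.
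\end{equation}
As $X_k\ne\{0\}$, this is impossible for $F=S_\sigma$, and so $E_k\ne\emptyset$. The compact sets $E_k$ decrease, so $E:=\bigcap E_k$ is non-empty. Since the $u_j$ are dense in $I$, it is a $\sigma$-level set.

Let $\eps>0$. The compact set $F:=\{t\in S_\sigma:\dist(t,E)\ge\eps\}$ is disjoint from some $E_k$. Take a non-zero element $(f_n)$ of $X_k$. By (\ref{conc}), replacing $\hat f_n$ by zero on $F$ does not change this element. So we may assume that $f_n\in PW_{S_\sigma\cap E^\eps}$. Now $\limsup\|f_n\|_2>0$, while $\|f_n\|_\La\to0$ because $1\in V_\sigma$. As $\eps$ is arbitrary, (c) fails.\hfill$\Box$

\section{Space--Time Sampling in $\R^d$}

The translates $\La-x_n$ {\it converge weakly} to $\Gamma$ if, for all $R,\eta>0$ and all large $n$, the part of either of the sets $\La-x_n$, $\Gamma$ in the ball $\{|x|<R\}$ lies in the $\eta$-neighborhood of the other set. Every sequence of translates has a weakly convergent subsequence, whose limit may be empty (see \cite[Lecture~3]{ou}). Since the separation constant is fixed, weak convergence implies
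\begin{equation}\label{weak}
\sum_{y\in\La-x_n}G(y)\to\sum_{y\in\Gamma}G(y)
\end{equation}
for every continuous rapidly decreasing function $G$.

\subsection{Connection between thin spectra and Bernstein spaces}

The next lemma is a variant of the known relation between sampling in Paley--Wiener and in Bernstein spaces. The averaging over translates of a weight is adapted from \cite[Theorem~3.32]{ou} and \cite[Theorem~3]{uz}. The last assertion is needed because a bounded function with spectrum on a sphere need not solve the Helmholtz equation; an example is $\cos|x|$ in $\R^3$.

\begin{lemma}\label{l1}
Let $E\subset\R^d$ be a non-empty compact set.

{\rm(i)} If a non-trivial $g\in B_E$ vanishes on some $\Gamma\in W(\La)$, then there is no $\eps>0$ for which $\La$ is a sampling set for $PW_{E^\eps}$.

{\rm(ii)} Conversely, if there is no such $\eps$, then such $g$ and $\Gamma$ exist. If $E=\{|t|=k\}$, they can be chosen so that $\Delta g+k^2g=0$.
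\end{lemma}

\noindent{\bf Proof.} (i) Let $\La-x_n$ converge weakly to $\Gamma$. Take a Schwartz function $\chi$ with spectrum in $S_\eps$ such that $f:=g\chi\not\equiv0$. The functions $f(\cdot-x_n)$ belong to $PW_{E^\eps}$ and have the same non-zero norm. By (\ref{weak}), $\|f(\cdot-x_n)\|_\La^2\to\sum_{y\in\Gamma}|f(y)|^2=0$.

(ii) Choose $f_n\in PW_{E^{1/n}}$ with $\|f_n\|_2=1$ and $\|f_n\|_\La\to0$. Put $r_n:=\Delta f_n+k^2f_n$ if $E=\{|t|=k\}$, and $r_n:=0$ otherwise. By Plancherel's theorem, $\|r_n\|_2\to0$. So the total masses of the measures
$$
\mu_n:=\sum_{\lambda\in\La}|f_n(\lambda)|^2\delta_\lambda+|r_n(x)|^2dx
$$
tend to zero. Let $\eps_n\in(0,1]$ tend to zero so slowly that $\eps_n^{-d}\mu_n(\R^d)\to0$. Define
$$
\rho_n(x):=(1+\eps_n|x|)^{-d},\qquad M_n(x):=\max_{s\in\R^d}\rho_n(s-x)|f_n(s)|>0.
$$
We have $M_n\ge|f_n|$ and $\int\rho_n^2=C\eps_n^{-d}$. Hence, for some positive numbers $\eta_n\to0$,
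$$
\iint\rho_n^2(s-x)\,d\mu_n(s)\,dx=C\eps_n^{-d}\mu_n(\R^d)<\eta_n\le\eta_n\int M_n^2(x)\,dx.
$$
It follows that there is a point $x_n$ with
\begin{equation}\label{sel}
\int\rho_n^2(s-x_n)\,d\mu_n(s)\le\eta_nM_n^2(x_n).
\end{equation}
Let the maximum defining $M_n(x_n)$ be attained at $s_n$, and set $g_n(y):=f_n(s_n+y)/f_n(s_n)$. Since $\rho_n(s_n+y-x_n)\ge\rho_n(s_n-x_n)\rho_n(y)$, the choice of $s_n$ and (\ref{sel}) give
\begin{equation}\label{gn}
g_n(0)=1,\qquad|g_n(y)|\le(1+\eps_n|y|)^d,\qquad\sum_{y\in\La-s_n}\rho_n^2(y)|g_n(y)|^2\le\eta_n.
\end{equation}
In the case of the sphere they also give
\begin{equation}\label{helm}
\int\rho_n^2\,|\Delta g_n+k^2g_n|^2\le\eta_n.
\end{equation}

We have $g_n=g_n\ast\chi$ for a fixed Schwartz function $\chi$ with $\hat\chi=1$ on $E^1$. By (\ref{gn}), the gradients of $g_n$ are therefore uniformly bounded on compact sets. Passing to a subsequence, we may assume that $g_n\to g$ locally uniformly and that $\La-s_n$ converges weakly to some $\Gamma$. By (\ref{gn}), $|g|\le1=g(0)$, and $g_n\to g$ as tempered distributions. So the spectrum of $g$ lies in $\bigcap E^{1/n}=E$. Since $\rho_n\to1$ locally uniformly, the last inequality in (\ref{gn}) shows that $g=0$ on $\Gamma$. In the case of the sphere, (\ref{helm}) shows that $\Delta g+k^2g=0$.\hfill$\Box$

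\subsection{Proof of Theorem \ref{t1} and Corollary \ref{c1}}

Let $0<\sigma<\sigma^\ast$, and let $E$ be a $\sigma$-level set. By ($\alpha_\sigma$) and Lemma~\ref{l1}(ii), $\La$ is a sampling set for $PW_{E^\eps}$ with some $\eps>0$. So condition (c) of Theorem~\ref{t3} holds, and (\ref{ss}) follows.

Let $\sigma>\sigma^\ast$. Then ($\alpha_r$) fails for some $r<\sigma$ and some $r$-level set $F$. Let $E$ be the $\sigma$-level set containing $F$. For $\eps\le\sigma-r$ we have $F^\eps\subset S_\sigma\cap E^\eps$. By Lemma~\ref{l1}(i), $\La$ is not a sampling set for $PW_{S_\sigma\cap E^\eps}$ for these $\eps$, and hence for any $\eps$. By Theorem~\ref{t3}, (\ref{ss}) fails. The assertion about (\ref{fin}) is contained in Theorem~\ref{t3}. This proves Theorem~\ref{t1}.

A bounded solution of $\Delta g+k^2g=0$ has its spectrum on the sphere $\{|t|=k\}$. Conversely, suppose a non-trivial bounded function with spectrum on this sphere vanishes on an element of $W(\La)$. Applying first part (i) and then part (ii) of Lemma~\ref{l1}, we get a non-trivial bounded solution that vanishes on a (possibly different) element of $W(\La)$. This proves Corollary~\ref{c1}.\hfill$\Box$

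\section{Space--Time Sampling on the Line}

Here $d=1$, and $\sigma>0$ is fixed. We write $H^2$ for the space of $L^2$-functions with spectrum in $[0,\infty)$. We will use Nehari's theorem (see \cite[Chapter~1]{peller}) in the following form: for every $\theta\in L^\infty(\R)$,
\begin{equation}\label{neh}
\min_{h\in H^\infty}\|\theta-h\|_\infty=\sup\Big\{\Big|\int_\R\theta FG\Big|:\ F,G\in H^2,\ \|F\|_2=\|G\|_2=1\Big\}.
\end{equation}

\begin{theorem}\label{t4}
Let $\La\subset\R$ be u.d. and relatively dense, and let $\{\varphi_u,u\in I\}\in\mathcal A$. Assume that no infinite $\sigma$-level set contains both points $\pm\sigma$. Then {\rm(\ref{ss})} holds if and only if every $\sigma$-level set $E$ satisfies the following:

{\rm(i)} If $E$ omits at least one of the points $\pm\sigma$, then no non-trivial $g\in B_E$ vanishes on an element of $W(\La)$;

{\rm(ii)} If $E$ contains both points $\pm\sigma$, then there are $\kappa>0$ and $h\in H^\infty$ such that for almost every $x\in\R$ and all vectors $c=(c_t)_{t\in E}\in\Cc^E$,
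\begin{equation}\label{Q}
Q_x(c):=\sum_{\lambda\in\La}w_\lambda(x)\Big|\sum_{t\in E}c_te^{it\lambda}\Big|^2\ge\kappa|c|^2+2\re\big(h(x)c_{-\sigma}\overline{c_\sigma}\big).
\end{equation}
\end{theorem}

We begin with the sets that omit an endpoint.

\begin{lemma}\label{l2}
Let $F\subset E\subset[-\sigma,\sigma]$ be compact sets, where $F$ omits at least one of the points $\pm\sigma$. If $\La$ is a sampling set for $PW_{S_\sigma\cap E^\eps}$ with some $\eps>0$, then no non-trivial $g\in B_F$ vanishes on an element of $W(\La)$.
\end{lemma}

\noindent{\bf Proof.} Suppose such a $g$ exists, and let, say, $\sigma\notin F$. Take $\eta>0$ with $2\eta\le\min(\eps,\sigma-\max F)$. The function $e^{i\eta x}g(x)$ has the same zeros as $g$ and belongs to $B_{F+\eta}$. Since $(F+\eta)^\eta=F+[0,2\eta]\subset S_\sigma\cap E^\eps$, this contradicts Lemma~\ref{l1}(i).\hfill$\Box$

\subsection{Proof of Theorem \ref{t4}}

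By Theorem~\ref{t3}, we have to decide when a $\sigma$-level set $E$ has the property
\begin{equation}\label{P}
\La\text{ is a sampling set for }PW_{S_\sigma\cap E^\eps}\text{ with some }\eps>0.
\end{equation}
If $E$ omits an endpoint, then (\ref{P}) is equivalent to the condition in (i), by Lemmas \ref{l1}(ii) and \ref{l2}. So let $E$ be finite and contain $\pm\sigma$. We show that (\ref{P}) is equivalent to the condition in (ii).

Since $\La$ is u.d. and relatively dense, the denominator in (\ref{theta}) is bounded above and away from zero. Thus
\begin{equation}\label{w}
C^{-1}e^{-|x-\lambda|}\le w_\lambda(x)\le Ce^{-|x-\lambda|},\qquad w_\lambda(x+y)\le e^{2|y|}w_\lambda(x).
\end{equation}
As $\sum_\lambda w_\lambda=1$, the coefficients of the Hermitian form $Q_x$ are bounded and uniformly continuous in $x$. Moreover, $Q_{x+y}\le e^{2|y|}Q_x$.

Let $Y$ be the space of vector functions $p=(p_t)_{t\in E}\in L^2(\R;\Cc^E)$ with $p_{-\sigma}\in H^2$ and $\overline{p_\sigma}\in H^2$. Let $Y_\eps$ consist of those $p\in Y$ whose components have spectrum in $[-\eps,\eps]$. Consider the bounded non-negative quadratic form
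$$
\mathcal Q(p):=\int_\R Q_x(p(x))\,dx=\sum_{\lambda\in\La}\int_\R w_\lambda(x)\Big|\sum_{t\in E}e^{it\lambda}p_t(x)\Big|^2dx.
$$
We call it {\it coercive} on a subspace if $\mathcal Q(p)\ge\kappa\|p\|_2^2$ there, with some $\kappa>0$.

\medskip
1. {\it Property {\rm(\ref{P})} holds if and only if $\mathcal Q$ is coercive on $Y_\eps$ for some $\eps>0$.}

Let $\eps\le1$ be less than half of the smallest distance between points of $E$. Then $p\mapsto f:=\sum_te^{itx}p_t$ maps $Y_\eps$ isometrically onto $PW_{S_\sigma\cap E^\eps}$. If we replace $p_t(x)$ by $p_t(\lambda)$ in the last expression for $\mathcal Q(p)$, we get $\sum_\lambda m_\lambda|f(\lambda)|^2$, where the numbers $m_\lambda:=\int w_\lambda$ lie between two positive constants. By the triangle inequality and (\ref{w}),
$$
\Big|\mathcal Q(p)^{1/2}-\Big(\sum_\lambda m_\lambda|f(\lambda)|^2\Big)^{1/2}\Big|^2\le C\sum_{t\in E}\int_\R e^{-|y|}\|p_t(\cdot+y)-p_t\|_\La^2\,dy.
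$$
Bessel's inequality for $PW_1$ and Plancherel's theorem give $\|p_t(\cdot+y)-p_t\|_\La\le C\eps|y|\,\|p_t\|_2$. So the right-hand side is at most $C\eps^2\|p\|_2^2$, with $C$ independent of $\eps$. Both the sampling inequality and coercivity persist, with the same constants, when $\eps$ decreases. The claim follows by taking $\eps$ small.

\medskip
2. Assume (\ref{Q}). For $p\in Y$ we have $\int hp_{-\sigma}\overline{p_\sigma}=0$, by (\ref{neh}) with $\theta=h$. Integrating (\ref{Q}) with $c=p(x)$, we see that $\mathcal Q$ is coercive on $Y$. So (\ref{P}) holds.

In the remaining steps we assume (\ref{P}) and deduce (\ref{Q}). Fix $\eps$ such that $\mathcal Q$ is coercive on $Y_\eps$.

\medskip
3. {\it There is $\kappa_1>0$ such that for every $x\in\R$,}
\begin{equation}\label{minor}
Q_x(c)\ge\kappa_1|c|^2\quad\text{\it whenever }\ c_{-\sigma}c_\sigma=0.
\end{equation}

Otherwise $Q_{x_n}(c^n)\to0$ for some points $x_n$ and unit vectors $c^n$ with $c^n_{-\sigma}c^n_\sigma=0$. We may assume that $\La-x_n$ converges weakly to $\Gamma$ and that $c_t^ne^{itx_n}\to c_t$ for each $t\in E$. By (\ref{w}), the function $\sum_tc_te^{itx}$ vanishes on $\Gamma$. Since $|c|=1$ and $c_{-\sigma}c_\sigma=0$, this contradicts Lemma~\ref{l2}.

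\medskip
4. {\it The form $\mathcal Q$ is coercive on the whole space $Y$.}

Suppose that $p^n\in Y$, $\|p^n\|_2=1$ and $\mathcal Q(p^n)\to0$. We show that the spectrum of $p^n$ concentrates on $[-\eps,\eps]$.

By (\ref{minor}), the form $Q_x$ has a unique minimizer $v(x)$ on the hyperplane $\{c_{-\sigma}=1\}$. Its other coordinates solve a linear system whose coefficients are bounded and uniformly continuous in $x$, and whose matrix is Hermitian with eigenvalues at least $\kappa_1$. So $v$ is bounded and uniformly continuous. The vector $v(x)$ is $Q_x$-orthogonal to the subspace $\{c_{-\sigma}=0\}$. Hence, for every $c\in\Cc^E$,
$$
Q_x(c)\ge Q_x(c-c_{-\sigma}v(x))\ge\kappa_1|c-c_{-\sigma}v(x)|^2.
$$
Put $c=p^n(x-y)$ and integrate in $x$. For each $y\in\R$ we obtain
\begin{equation}\label{rigid}
\kappa_1\|p^n(\cdot-y)-v\,p^n_{-\sigma}(\cdot-y)\|_2^2\le\int_\R Q_{x+y}(p^n(x))\,dx\le e^{2|y|}\mathcal Q(p^n)\to0.
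\end{equation}
The left-hand side is bounded uniformly in $n$ and $y$. By Minkowski's inequality and dominated convergence, for every Schwartz function $\chi$,
\begin{equation}\label{conv}
\|\chi\ast p^n-v\,(\chi\ast p^n_{-\sigma})\|_2\to0.
\end{equation}

Let $\eta>0$. Convolving $v$ with a Fej\'er kernel, we find $M>\eps$ and a bounded function $v_\eta$ with spectrum in $[-M,M]$ such that $\|v-v_\eta\|_\infty\le\eta$. The product $v_\eta p^n_{-\sigma}$ has spectrum in $[-M,\infty)$. By (\ref{rigid}) with $y=0$, its distance from $p^n$ is at most $\eta+o(1)$. So the part of $p^n$ with frequencies in $(-\infty,-M)$ has norm at most $\eta+o(1)$.

Next, choose $\chi$ with $\hat\chi=1$ on $[-M,-\eps]$ and $\hat\chi=0$ on $[0,\infty)$. Then $\chi\ast p^n_{-\sigma}=0$, and (\ref{conv}) shows that the part of $p^n$ with frequencies in $[-M,-\eps]$ tends to zero. Since $\eta$ is arbitrary, the part with frequencies in $(-\infty,-\eps]$ tends to zero.

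The same argument applies to the coordinate $p^n_\sigma$, whose spectrum lies in $(-\infty,0]$. It shows that the part of $p^n$ with frequencies in $[\eps,\infty)$ tends to zero. The remaining part $\tilde p^n$ belongs to $Y_\eps$ and satisfies $\|\tilde p^n\|_2\to1$ and $\mathcal Q(\tilde p^n)\to0$. This contradicts the choice of $\eps$.

\medskip
5. We finish by an argument of Helson--Szeg\H o type, as in \cite{cs}. Choose $0<\kappa\le\kappa_1/2$ such that $\mathcal Q(p)\ge\kappa\|p\|_2^2$ on $Y$. Fix $c_{-\sigma}=\xi$ and $c_\sigma=\zeta$, and minimize $Q_x(c)-\kappa|c|^2$ over the other coordinates, if there are any. By (\ref{minor}), the minimizer is unique and depends linearly on $(\xi,\zeta)$, with coefficients that are bounded and continuous in $x$. The minimum has the form
$$
a(x)|\xi|^2+b(x)|\zeta|^2+2\re\big(q(x)\xi\bar\zeta\big),
$$
where $a,b,q$ are bounded and continuous. Again by (\ref{minor}), $a\ge\kappa$ and $b\ge\kappa$.

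For $F,G\in H^2$, the minimizer with $\xi=F(x)$ and $\zeta=\overline{G(x)}$ is an element of $Y$. Therefore
$$
\int_\R\big(a|F|^2+b|G|^2+2\re(qFG)\big)\,dx\ge0.
$$
Let $O_1,O_2$ be outer functions with $|O_1|^2=a$ and $|O_2|^2=b$. They are invertible in $H^\infty$. Replacing $F$ and $G$ by $e^{i\tau}F/O_1$ and $G/O_2$ with a suitable real $\tau$, we get
$$
2\Big|\int_\R\frac q{O_1O_2}FG\,dx\Big|\le\|F\|_2^2+\|G\|_2^2,\qquad F,G\in H^2.
$$
By (\ref{neh}), there is $h_0\in H^\infty$ with $\|q/(O_1O_2)-h_0\|_\infty\le1$. The function $h:=O_1O_2h_0\in H^\infty$ then satisfies $|q-h|\le\sqrt{ab}$ almost everywhere. At every such point and for every $c$,
$$
Q_x(c)-\kappa|c|^2-2\re(hc_{-\sigma}\overline{c_\sigma})\ge a|c_{-\sigma}|^2+b|c_\sigma|^2-2\sqrt{ab}\,|c_{-\sigma}c_\sigma|\ge0.
$$
This is (\ref{Q}).\hfill$\Box$

\subsection{Proof of Theorem \ref{t2}}

If $\La$ is not relatively dense, then (a) fails, and (\ref{ss}) fails by Theorem~\ref{t1}. Otherwise we apply Theorem~\ref{t4}. The $\sigma$-level sets are $\{-k,k\}$, $0\le k\le\sigma$.

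A bounded function with spectrum in $\{-k,k\}$ is a linear combination of $e^{\pm ikx}$. If it is non-trivial, its zero set is either empty or a progression $b+(\pi/k)\Z$ with $k>0$, and every such progression occurs. Hence condition (i) of Theorem~\ref{t4} is equivalent to (a).

For $E=\{-\sigma,\sigma\}$ we have
$$
Q_x(c)=|c|^2+2\re\big(\theta_\sigma(x)c_{-\sigma}\overline{c_\sigma}\big).
$$
So (\ref{Q}) means that $|\theta_\sigma-h|\le1-\kappa$ almost everywhere. Hence condition (ii) is equivalent to (b).\hfill$\Box$

\section{Kernels and Examples}

\subsection{Proof of Proposition \ref{p1}}

In each case $\Phi_u(t)$ is bounded on $I\times S_\sigma$, which gives ($\beta$). To check ($\gamma$) we use the Hahn--Banach theorem. Let $\mu$ be a finite complex measure on $S_\sigma$ with $\int\Phi_u\,d\mu=0$ for all $u\in I$.

(i) The function $u\mapsto\int\Phi_u\,d\mu$ is entire on $\Cc^\ell$ and vanishes on $I$, so it vanishes identically. Thus $V_\sigma$ is the closed span of all $\Phi_u$, $u\in\Cc^\ell$. These functions form a multiplicative group, and ($\gamma$) follows. Taking logarithmic derivatives in $u$, we see that $t\sim t'$ if and only if $\psi_j(t)=\psi_j(t')$ for all $j$.

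(ii), (iii) The functions $\Phi_u$ are radial, so it suffices to show that $V_\sigma$ contains every continuous radial function. Averaging $\mu$ over the orthogonal group does not change the integrals of radial functions. So we may assume that $\mu$ is invariant under this group, and we have to prove that $\mu=0$. The function $F(x):=\int e^{-it\cdot x}d\mu(t)$ belongs to $B_{S_\sigma}$, has the form $F_0(|x|)$, and satisfies $\int F\varphi_u=0$ for $u\in I$. In case (ii) this reads
$$
\int_0^\infty e^{-us}F_0(s^{1/\alpha})s^{d/\alpha-1}\,ds=0,\quad u\in I,
$$
and $F=0$ by the uniqueness theorem for the Laplace transform. In case (iii) we use \cite[Lemma~1]{uz}: for a kernel in $\mathcal C$, every $F\in B_{S_\sigma}$ with $(F\ast\varphi_u)(0)=0$, $u\in I$, is odd. Our $F$ is even, so again $F=0$.\hfill$\Box$

\subsection{Proof of Corollary \ref{c2}}

Write $\La=\bigcup_{j=1}^m(x_j+L)$, and let $L^\ast:=\{\omega:\omega\cdot l\in2\pi\Z\text{ for all }l\in L\}$. Call a finite set $\Omega\subset L^\ast$ {\it dependent} if the vectors $(e^{i\omega\cdot x_j})_{j=1}^m$, $\omega\in\Omega$, are linearly dependent.

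\medskip
1. We claim that {\it $\sigma^\ast$ is the infimum of the radii of the spheres, with arbitrary centers, that contain a dependent set.}

Let $\Omega$ lie on the sphere $\{|t-z|=k\}$, and let $c_\omega$ be the coefficients of a non-trivial linear relation. Then $\sum c_\omega e^{i(\omega-z)\cdot x}$ is a non-trivial bounded solution of $\Delta g+k^2g=0$ that vanishes on $\La$.

Conversely, let such a solution $g$ vanish on an element of $W(\La)$. These elements are translates of $\La$, so we may assume that $g=0$ on $\La$. Take a point $\xi$ in the spectrum of $g$, and put $\Omega:=\{\omega\in L^\ast:|\xi+\omega|=k\}$. Then $0\in\Omega$. For every $\eta>0$ there is a Schwartz function $\chi$ with spectrum in $S_\eta$ such that $f:=g\chi$ satisfies $\hat f(\xi)\ne0$. If $\eta$ is small, then $\hat f(\xi+\omega)=0$ for $\omega\in L^\ast\setminus\Omega$. All derivatives of $g$ are bounded, so $f$ is a Schwartz function. By Poisson's formula,
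$$
\sum_{\omega\in\Omega}\hat f(\xi+\omega)e^{i\omega\cdot x_j}=C\sum_{x\in x_j+L}f(x)e^{-i\xi\cdot x}=0,\qquad j=1,\dots,m.
$$
So $\Omega$ is dependent. The claim now follows from Corollary~\ref{c1}.

\medskip
2. Every set of more than $m$ points is dependent. Any $d+1$ affinely independent points of $L^\ast$ lie on a sphere, which proves (i). The equation $n_1^2+n_2^2=5^m$ has $4(m+1)$ integer solutions, which proves (ii).

\medskip
3. For almost every basis $e_1,\dots,e_d$ of $\R^d$, the numbers $e_a\cdot e_b$, $a\le b$, are linearly independent over the rationals. Let $L^\ast$ be generated by such a basis, and write $\omega=\sum n_a(\omega)e_a$. We show that every set $\Omega\subset L^\ast$ lying on a sphere has at most $d+1$ points.

Let $U\subset\R^\Omega$ be the span of the functions $1,n_1,\dots,n_d$. Since $\Omega$ lies on a sphere, the function $|\omega|^2$ belongs to $U$. So every rational vector $(r_\omega)\in U^\perp$ satisfies
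$$
\sum_{a,b}(e_a\cdot e_b)\sum_{\omega\in\Omega}r_\omega n_a(\omega)n_b(\omega)=0.
$$
By rational independence, all the inner sums vanish. The rational vectors span $U^\perp$, and therefore $n_an_b\in U$ for all $a,b$. Thus $U$ is an algebra that contains the constants and separates the points of $\Omega$. Hence $U=\R^\Omega$ and $\#\Omega\le d+1$.

Now let $m=d+1$. For distinct $\omega_1,\dots,\omega_r\in L^\ast$ with $r\le m$, the determinant $\det(e^{i\omega_a\cdot x_j})_{a,j\le r}$ is a real-analytic function of $(x_1,\dots,x_m)$. It is not identically zero, since distinct exponentials are linearly independent. There are countably many such determinants, so for almost every $(x_1,\dots,x_m)$ none of them vanishes. Then no sphere contains a dependent set, and (iii) follows.\hfill$\Box$

\subsection{The critical bandwidth: an example}

Let the kernel be spherical, and let $\La_s$ be given by (\ref{ex}). The family $W(\La_s)$ consists of the translates of $\La_s$ and of $\Z$. Each of them contains two points at distance one. So $\sigma^\ast=\pi$, and condition (a) of Theorem~\ref{t2} holds for $\sigma=\pi$.

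The values of $\theta_\pi$ lie on the segment joining $1$ and $e^{-2\pi is}$. If $s\notin\frac12+\Z$, this segment has length less than $2$, and (b) holds with $h$ equal to its midpoint.

If $s\in\frac12+\Z$, then $\theta_\pi(x)\to\mp1$ as $x\to\pm\infty$. Suppose $\|\theta_\pi-h\|_\infty<1$ for some $h\in H^\infty$. Then there are $c,r>0$ such that $\re h(x)/x\le-c/|x|$ for almost all $|x|>r$. Hence
$$
\Big|\int_{r<|x|<R}\frac{h(x)}x\,dx\Big|\ge2c\log\frac Rr,\qquad R>r.
$$
But Cauchy's theorem for the upper half-annulus bounds the left-hand side by $2\pi\|h\|_\infty$. So (b) fails.

More generally, (b) holds whenever $\sup_{\lambda\in\La}\dist(\lambda,\frac\pi\sigma\Z)<\frac\pi{4\sigma}$. Indeed, then $|\theta_\sigma|\le1$ and $\re\theta_\sigma\ge c>0$, so $|\theta_\sigma-c|^2\le1-c^2$. This is an analogue of Kadec's $1/4$-theorem in which $\La$ may have arbitrarily small density. The set $\La_{1/2}-\frac14$ shows that the constant is sharp.

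\subsection{Two non-spherical kernels}

Let $\varphi_u(x)=\exp(-u_1x_1^2-\dots-u_dx_d^2)$, where $u$ runs over a bounded box whose closure lies in $(0,\infty)^d$. Up to scalar factors and a change of parameters, this is the kernel of Proposition~\ref{p1}(i) with $\psi_j(t)=t_j^2$. Its level sets are $\{(\pm t_1,\dots,\pm t_d)\}$. By Theorem~\ref{t1}, (\ref{ss}) holds for all $\sigma$ if and only if no element of $W(\La)$ lies in the zero set of a non-trivial trigonometric polynomial with spectrum in such a set. For $d=2$ this leads to the curvilinear lattices of \cite{z}.

Finally, consider diffusion with a drift $v\in\R^d\setminus\{0\}$, so that $\Phi_u(t)=\exp(-u(|t|^2+iv\cdot t))$ and $I$ is a bounded interval. For $d=1$ the level sets are single points. Hence every relatively dense u.d. set, including every arithmetic progression, satisfies (\ref{ss}) for all $\sigma$. For $d=2$ a level set is either a point or a pair $\{t,t'\}$ with $t-t'\perp v$, and every non-zero vector orthogonal to $v$ is such a difference. So (\ref{ss}) holds for all $\sigma$ if and only if no element of $W(\La)$ is contained in a family of equally spaced lines parallel to $v$. For $\La=\Z^2$, this means that $v$ is not parallel to a non-zero integer vector.

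\end{document}
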